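# Explicit charts for groups of smooth and holomorphic maps on non-compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Neeb and Wagemann on Lie group structures for the groups $C^\infty(M,K)$ and $\mathcal O(M,K)$, where $M$ need not be compact and $K$ is a regular Lie group. We first show that a single chart which respects smooth families of maps produces the Lie group structure, its Lie algebra and its regularity. We then write down such a chart in each case. For a non-compact complex curve whose fundamental group has finite rank $r$, the chart exchanges the $r$ nonlinear period conditions for the linear condition that a $1$-form vanish at $r$ points. No implicit function theorem on locally convex spaces is needed. For $M=\mathbb R^k\times C$, one integration along rays replaces an induction over projective limits of Lie groups.

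AMS Classification: 22E65, 22E67, 58D15

## Introduction

Let $M$ be a connected finite-dimensional manifold and $K$ a regular Lie group with Lie algebra $\mathfrak k$. For compact $M$, composition with a chart of $K$ gives a chart of the group $C^\infty(M,K)$. For non-compact $M$, the maps with values in a chart domain need not form an open set, and other charts have to be found. The same problem arises for the group $\mathcal O(M,K)$ of holomorphic maps.

Neeb and Wagemann [NW08] call a Lie group structure on one of these groups *compatible with evaluations* if its Lie algebra is $C^\infty(M,\mathfrak k)$, resp. $\mathcal O(M,\mathfrak k)$, and each point evaluation $\mathrm{ev}_m$ is a morphism of Lie groups with $\mathbf L(\mathrm{ev}_m)=\mathrm{ev}_m$. We reprove their main results in the following form. Here $\tilde K$ is the universal cover of the identity component of $K$.

**Theorem 1.** *Let $M$ and $K$ be real. In each of the following cases, $C^\infty(M,K)$ has exactly one regular Lie group structure compatible with evaluations:*

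1. *$\tilde K$ is diffeomorphic to a locally convex space* (Theorem IV.1).
2. *$\dim M=1$* (Corollary II.4).
3. *$M\cong\mathbb R^k\times C$ with $C$ compact* (Theorem II.2).

*Its topology is the smooth compact open topology in cases (2) and (3), and also in case (1) if $\pi_1(M)$ is finitely generated.*

**Theorem 2.** *Let $M$ and $K$ be complex, with $M$ without boundary. In each of the following cases, $\mathcal O(M,K)$ has exactly one regular complex Lie group structure compatible with evaluations:*

1. *$\tilde K$ is diffeomorphic, as a complex manifold, to a locally convex space* (Theorem IV.1).
2. *$\dim_{\mathbb C}M=1$, $\pi_1(M)$ is finitely generated and $K$ is a Banach–Lie group* (Theorem III.3).

*Its topology is the compact open topology in case (2), and also in case (1) if $\pi_1(M)$ is finitely generated.*

The words "as a complex manifold" make explicit the sense in which this hypothesis is used in [NW08]; see the proof of Theorem IV.3 and Remark IV.4(c) there.

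The central case is Theorem 2(2). In [NW08], the logarithmic derivative $\delta$ identifies the based maps with the holomorphic $1$-forms whose $r$ non-abelian periods are trivial. Glöckner's implicit function theorem [Gl06] shows that these forms make up a submanifold. The group operations, the Lie algebra and regularity are then examined on that submanifold. The later account [LW14] describes the same proof, and we know of no other in this generality.

We do not solve the period equations. Instead we split the space of $1$-forms as $S\oplus Z$, where $S\cong\mathfrak k^r$ represents the cohomology and $Z$ consists of the forms vanishing at $r$ suitable points. Acting as a gauge transformation, each map $f$ moves exactly one element of $S$ into $Z$, and linear algebra finds that element. *The resulting element of $Z$ is the coordinate of $f$.* For $M=\mathbb C^\times$ and $f(1)=\mathbf 1$, this chart reads
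$$f\longmapsto \delta\big(z^{-f'(1)}f(z)\big).$$
To invert the chart, one only has to invert a single map $\mathfrak k^r\to K^r$ near $0$. If $K$ is finite-dimensional, so is this problem.

Theorem 1(3) is proved in [NW08] by induction on $k$. That proof uses projective limits, mapping groups on compact manifolds with corners, and the integration of Lie algebra homomorphisms. Here it follows from one formula, which also covers compact $M$. Moreover, no Lie algebra has to be computed case by case, because Theorem I.3 shows that it is always the expected one.

Besides basic calculus and topology, we quote the exponential law for vector-valued maps, the inverse function theorem for Banach spaces, and two classical facts on open Riemann surfaces which [NW08] also uses. No result of [NW08] is assumed.

Several ingredients come from earlier work.

- Taking the exponential law as the defining property of a manifold of maps is the approach of Glöckner and Schmeding [GS22], in the spirit of [KM97]. Their paper and [Al21] extend Theorem 1(2),(3) to finite orders of differentiability.
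- The pointwise evolution map, the period map, the space $S$ and the chart of Section IV all occur in [NW08].
- The chart of Theorem II.2 combines the radial gauge of gauge theory with the homotopy operator of the Poincaré Lemma. For $M=\mathbb R$ it amounts to [KM97, Th. 38.12].

The main new step is the chart of Section III.

Section I reduces both theorems to the construction of one chart. Sections II, III and IV construct it for products and real curves, for complex curves, and for special target groups. An appendix contains the two lemmas from calculus that are used throughout.

### Preliminaries

We work over $\mathbb K\in\{\mathbb R,\mathbb C\}$ with the calculus on locally convex spaces of [Mil84] and [GN26]. For $\mathbb K=\mathbb C$, *smooth* means holomorphic, that is, $C^\infty$ with complex linear differentials. We write $C^\infty$ when only real differentiability is meant. Real manifolds other than Lie groups may have a boundary or corners. Paracompactness is not assumed.

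Write $C^\infty_{\mathbb K}(M,X)$ for the set of smooth maps $M\to X$. Fix $m_0\in M$ and put
$$G:=C^\infty_{\mathbb K}(M,K),\qquad G_*:=\{f\in G: f(m_0)=\mathbf 1\},\qquad \mathfrak g:=C^\infty_{\mathbb K}(M,\mathfrak k).$$
Let $\Omega\subseteq C^\infty_{\mathbb K}(TM,\mathfrak k)$ be the closed subspace of $1$-forms.

These spaces carry the *smooth compact open topology*. It is initial for the maps $f\mapsto T^jf$, $j\ge0$, into spaces of continuous maps with the compact open topology. For $\mathbb K=\mathbb C$ it equals the compact open topology, by Cauchy's formula. Forming pairs of maps is continuous, and so is composition on either side with a fixed smooth map. Hence $G$ is a topological group, and the *logarithmic derivative* and the *gauge action*
$$\delta f:=f^{-1}.df,\qquad \alpha*f:=\mathrm{Ad}(f)^{-1}\alpha+\delta f$$
are continuous maps $G\to\Omega$ and $\Omega\times G\to\Omega$. The product rule reads
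$$\delta(fg)=(\delta f)*g.\tag{0.1}$$
It implies that two maps on a connected manifold with the same logarithmic derivative differ by a constant left factor.

Let $I=[0,1]$. That $K$ is *regular* means that each $\xi\in C^\infty(I,\mathfrak k)$ is the logarithmic derivative of a $C^\infty$-curve $\gamma_\xi$ with $\gamma_\xi(0)=\mathbf 1$, and that $\mathrm{evol}(\xi):=\gamma_\xi(1)$ is a smooth function of $\xi$.

## I. From one chart to a regular Lie group

This section contains all the Lie theory of the paper. Its results do not depend on the shape of $M$.

**Definition I.1.** Let $H$ be a subgroup of $G$ and $N$ a locally convex manifold. A map $u\colon N\to H$ is a *family* if $(n,m)\mapsto u(n)(m)$ is smooth on $N\times M$. A manifold structure on $H$ is *natural* if the smooth maps into $H$ are exactly the families (cf. the pre-canonical structures of [GS22]).

A *good chart* of $H$ is a bijection $\Phi\colon U\to V$ from a set $U$ with $\mathbf 1\in U\subseteq H$ onto an open subset $V$ of a locally convex space, such that:

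(a) $\Phi^{-1}$ is a family;

(b) for each family $u$ in $H$, the set $u^{-1}(U)$ is open and $\Phi\circ u$ is smooth on it.

The chart is *topological* if, in addition, $U$ is open in $H$ and $\Phi$ is continuous for the smooth compact open topology.

Products and inverses of families are families. Each family $u$ is continuous for the smooth compact open topology, because $(n,w)\mapsto T^j(u(n))w$ is continuous for every $j$. In particular, the openness in (b) is automatic if $U$ is open.

**Proposition I.2.** *If $H$ has a good chart, then it has a natural Lie group structure. If the chart is topological, this structure induces the smooth compact open topology. For $H=G_*$, both conclusions pass to $G\cong K\ltimes G_*$.*

**Proof.** For $g\in H$, the translate $\Phi_g\colon gU\to V$, $f\mapsto\Phi(g^{-1}f)$, again satisfies (a) and (b). Apply (b) for $\Phi_g$ to the family $\Phi_h^{-1}$. This shows that $\Phi_g\circ\Phi_h^{-1}$ is smooth with open domain, so the $\Phi_g$ form an atlas. Families are smooth by (b), and smooth maps are families by (a).

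In particular, $\mathrm{id}_H$ is a family. Thus the point evaluations are continuous, and $H$ is Hausdorff. The map $(f,g)\mapsto fg^{-1}$ is a family on $H\times H$, hence smooth.

Each $\Phi_g^{-1}$ is a family, hence continuous for the smooth compact open topology. If $\Phi$ is topological, each $\Phi_g$ is therefore a homeomorphism with open domain for that topology, and the two topologies agree.

Finally, $f\mapsto(f(m_0),f(m_0)^{-1}f)$ is a homeomorphism $G\to K\times G_*$. Under it, families in $G$ correspond to pairs of a smooth map into $K$ and a family in $G_*$. So the product structure on $G$ is natural, and it is a Lie group structure as before. ∎

**Theorem I.3.** *A natural Lie group structure on $G$ is compatible with evaluations and regular. Moreover, $G$ has at most one Lie group structure with these two properties.*

**Proof.** Define
$$e\colon C^\infty(I,\mathfrak g)\to G,\qquad e(\xi)(m):=\mathrm{evol}\big(t\mapsto\xi(t)(m)\big).$$
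By Lemmas A.1 and A.2(3), this is a family. Hence it is smooth for a natural structure.

**Step 1: The Lie algebra.** Define $\lambda\colon\mathbf L(G)\to\mathfrak g$ by $\lambda(v)(m):=\mathbf L(\mathrm{ev}_m)v$. Since the evaluation map $G\times M\to K$ is smooth, $\lambda$ is well defined and continuous (Lemma A.1). It is a homomorphism of Lie algebras because each $\mathbf L(\mathrm{ev}_m)$ is one. Let $\mu\colon\mathfrak g\to\mathbf L(G)$ be the restriction of the continuous linear map $T_0e$ to the constant curves. Lemma A.2(2) gives $\lambda\circ\mu=\mathrm{id}$.

Given $v\in\mathbf L(G)$, choose a smooth map $c$ from a ball around $0\in\mathbb K$ to $G$ with $c(0)=\mathbf 1$ and $c'(0)=v$. Put $\eta(z):=\lambda(c(z)^{-1}.c'(z))$. For each $m$, the curve $t\mapsto c(tz)(m)$ has logarithmic derivative $z\eta(tz)(m)$. Therefore
$$c(z)=e\big(t\mapsto z\eta(tz)\big).$$
Differentiating at $z=0$ gives $v=\mu(\eta(0))=\mu(\lambda(v))$. So $\lambda$ is an isomorphism of topological Lie algebras, and it identifies $\mathbf L(\mathrm{ev}_m)$ with $\mathrm{ev}_m$.

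**Step 2: Regularity.** For $\xi\in C^\infty(I,\mathfrak g)$, the curve $\gamma(t):=e(\tau\mapsto t\xi(t\tau))$ in $G$ is $C^\infty$ and starts at $\mathbf 1$. By Lemma A.2(1), $\mathrm{ev}_m\circ\gamma$ has logarithmic derivative $\mathrm{ev}_m\circ\xi$ for every $m$. Hence $\gamma$ has logarithmic derivative $\xi$, and the evolution map of $G$ is the smooth map $e$.

**Step 3: Uniqueness.** Let $G_1$ and $G_2$ be regular structures compatible with evaluations. Applying the morphisms $\mathrm{ev}_m$ shows that both have the evolution map $e$. Choose a chart $\psi$ of $G_1$ with convex image and $\psi(\mathbf 1)=0$. Let $\rho(g)\in C^\infty(I,\mathfrak g)$ be the logarithmic derivative of $t\mapsto\psi^{-1}(t\psi(g))$. Then $\rho$ is smooth by Lemma A.1, and $e(\rho(g))=g$. So the homomorphism $\mathrm{id}\colon G_1\to G_2$ is smooth near $\mathbf 1$, hence everywhere. By symmetry, it is an isomorphism. ∎

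To prove Theorems 1 and 2, it remains to find in each case a good chart of $G$ or of $G_*$. The chart has to be topological whenever the theorem specifies the topology.

## II. Logarithmic derivatives along rays and on curves

Along a ray, and on a one-dimensional manifold, logarithmic derivatives are subject to no local integrability condition. This gives the charts for Theorem 1(3) and 1(2).

Let $D\subseteq\mathbb K^k$, $k\ge0$, be open and star-shaped with respect to $0$, and let $X$ be a locally convex manifold. For smooth maps $f\colon D\times X\to K$ and $\xi\colon D\times X\to\mathfrak k$, consider the equation
$$f(tx,y)^{-1}.\frac{d}{dt}f(tx,y)=\frac{d}{dt}\xi(tx,y)\qquad(t\in I,\ x\in D,\ y\in X).\tag{2.1}$$

**Lemma II.1.** *Given $\xi$ and smooth initial values $f(0,\cdot)$, equation (2.1) has exactly one smooth solution $f$. The same holds with the roles of $f$ and $\xi$ exchanged.*

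**Proof.** Write $a_{x,y}(t)$ for the right hand side. The only candidate is $f(x,y):=f(0,y)\,\mathrm{evol}(a_{x,y})$, which is smooth by Lemma A.2(3). Since $a_{tx,y}(\tau)=t\,a_{x,y}(t\tau)$, Lemma A.2(1) gives $f(tx,y)=f(0,y)\gamma_{a_{x,y}}(t)$. This is (2.1).

For the second assertion, let $a_{x,y}(t)$ be the left hand side and argue in the same way with $\xi(x,y):=\xi(0,y)+\int_0^1a_{x,y}(t)\,dt$. ∎

**Theorem II.2.** *Let $M=D\times C$ with $C$ compact, and let $(\varphi,U_K)$ be a $\mathfrak k$-chart of $K$ around $\mathbf 1$. Then*
$$\Phi(f)(x,y):=\varphi(f(0,y))+\int_0^1(\delta f)_{(tx,y)}(x,0)\,dt$$
*defines a topological good chart of $G$ from $U:=\{f\in G:f(\{0\}\times C)\subseteq U_K\}$ onto $V:=\{\xi\in\mathfrak g:\xi(\{0\}\times C)\subseteq\varphi(U_K)\}$.*

**Proof.** Both sets are open because $C$ is compact. The relation $\xi=\Phi(f)$ means that (2.1) holds and $\xi(0,\cdot)=\varphi\circ f(0,\cdot)$. Now use Lemma II.1 three times. With $X=C$, it shows that $\Phi$ is bijective. With $X=C\times V$, applied to the evaluation map $M\times V\to\mathfrak k$, it gives (a). With $X=C\times u^{-1}(U)$, it gives (b) for a family $u$.

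The first summand of $\Phi(f)$ is continuous in $f$. The second is the image of $\delta f$ under a linear map $\Omega\to\mathfrak g$, which is continuous by Lemmas A.1 and A.2(3). ∎

### One-dimensional manifolds

Let $q\colon\tilde M\to M$ be the universal covering, with a base point $\tilde m_0$ over $m_0$.

**Lemma II.3.** *Let $\dim_{\mathbb K}M=1$. For each $\alpha\in\Omega$ there is a unique smooth map $F_\alpha\colon\tilde M\to K$ with $\delta F_\alpha=q^*\alpha$ and $F_\alpha(\tilde m_0)=\mathbf 1$. The map $(\alpha,x)\mapsto F_\alpha(x)$ is smooth.*

**Proof.** On a convex coordinate domain $B\ni0$ of $\tilde M$, write $q^*\alpha=a(z)\,dz$ and put
$$f_\alpha(z):=\mathrm{evol}\big(t\mapsto z\,a(tz)\big).\tag{2.2}$$
This is smooth in $(\alpha,z)$ by Lemma A.2(3). By Lemma A.2(1), the curve $t\mapsto f_\alpha(tz)$ has logarithmic derivative $z\,a(tz)$, so $\delta f_\alpha=q^*\alpha$ on $B$.

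Local solutions are unique up to constant left factors, so their germs form a covering space of $\tilde M$. This covering is trivial, which gives the existence and uniqueness of $F_\alpha$.

For $z,z_1\in B$ we have $F_\alpha(z)=F_\alpha(z_1)f_\alpha(z_1)^{-1}f_\alpha(z)$. Hence, if $\alpha\mapsto F_\alpha(z_1)$ is smooth for one point $z_1\in B$, then $(\alpha,z)\mapsto F_\alpha(z)$ is smooth on $\Omega\times B$. The set of such points $z_1$ is therefore open and closed in $\tilde M$, and it contains $\tilde m_0$. ∎

**Corollary II.4.** *If $M$ is simply connected and $\dim_{\mathbb K}M=1$, then $\delta\colon G_*\to\Omega$ is a topological good chart. Consequently, Theorem 1(2) holds.*

**Proof.** Lemma II.3 gives bijectivity and (a), Lemma A.1 gives (b), and $\delta$ is continuous. A connected real one-dimensional manifold that is not simply connected is a circle, to which Theorem II.2 applies with $k=0$. ∎

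**Remark II.5.** The submanifold criterion of [NW08, Ths. II.2, III.8] is not needed here, but it follows in the same way. Let $M$ have any dimension and suppose that $A:=\delta(G_*)$ is a submanifold of $\Omega$. In convex coordinates, $\delta f=\alpha$ implies $f(x)=f(0)\,\mathrm{evol}(t\mapsto\alpha_{tx}(x))$. The last paragraph of the proof of Lemma II.3 then shows that $\delta^{-1}\colon A\to G_*$ is a family. So $\delta$, followed by a chart of $A$ around $0$, is a topological good chart.

## III. Complex curves

In this section we prove Theorem 2(2). Compact curves are covered by Theorem II.2 with $k=0$. So let $M$ be a non-compact connected complex curve with finitely generated fundamental group. We use two classical facts about non-compact Riemann surfaces:

- The group $\pi_1(M)$ is free [AS60, Ch. I, §44].
- Every homomorphism $\pi_1(M)\to\mathbb C$ is given by the periods of a holomorphic $1$-form (Behnke–Stein; [Fo81, Th. 28.6]).

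Choose $C^\infty$-loops $\ell_1,\dots,\ell_r\colon I\to M$ whose classes freely generate $\pi_1(M,m_0)$. Choose scalar holomorphic $1$-forms $\beta_1,\dots,\beta_r$ with $\int_{\ell_i}\beta_j=\delta_{ij}$. Put
$$P\colon\Omega\to K^r,\quad P(\alpha):=\big(\mathrm{evol}(\ell_i^*\alpha)\big)_{i},\qquad S:=\Big\{\sum_j\beta_jx_j: x_j\in\mathfrak k\Big\}\subseteq\Omega.$$
By Lemma A.2, $P$ is holomorphic and $T_0P(\alpha)=(\int_{\ell_i}\alpha)_i$. Hence
$$T_0P|_S\colon S\to\mathfrak k^r\quad\text{is a topological isomorphism,}\tag{3.1}$$
with inverse $(x_j)\mapsto\sum_j\beta_jx_j$.

The first lemma is the familiar description of gauge orbits by monodromy (cf. [NW08, Rem. I.6], [LW14, §1.2]).

**Lemma III.1.** *For $\alpha,\beta\in\Omega$, we have $P(\alpha)=P(\beta)$ if and only if $\beta=\alpha*f$ for some $f\in G_*$. In this case $f$ is unique, and $f\circ q=F_\alpha^{-1}F_\beta$.*

**Proof.** By (0.1) and the uniqueness in Lemma II.3, $\beta=\alpha*f$ is equivalent to $F_\beta=F_\alpha\cdot(f\circ q)$. So $f$ exists if and only if $F_\alpha^{-1}F_\beta$ is invariant under deck transformations.

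For a deck transformation $d$, the maps $F_\alpha\circ d$ and $F_\alpha$ have the same logarithmic derivative. Hence $F_\alpha\circ d=\chi_\alpha(d)F_\alpha$, and $\chi_\alpha\colon\pi_1(M,m_0)\to K$ is a homomorphism. Thus $F_\alpha^{-1}F_\beta$ is invariant if and only if $\chi_\alpha=\chi_\beta$. Following $F_\alpha$ along the lift of $\ell_i$ that starts at $\tilde m_0$ gives $\chi_\alpha([\ell_i])=\mathrm{evol}(\ell_i^*\alpha)$. So $\chi_\alpha=\chi_\beta$ means $P(\alpha)=P(\beta)$. ∎

The exact forms are one complement of $S$ in $\Omega$. We use another one, which has the advantage of being invariant under every $\mathrm{Ad}(f)$.

Since the $\beta_j$ are linearly independent, the vectors $(\beta_1(v),\dots,\beta_r(v))$, $v\in TM$, span $\mathbb C^r$. Choose $v_1,\dots,v_r\in TM$ for which the matrix $(\beta_j(v_i))$ is invertible. Then the continuous linear map $\Omega\to\mathfrak k^r$, $\alpha\mapsto(\alpha(v_i))_i$, restricts to a topological isomorphism on $S$. We obtain a topological direct sum
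$$\Omega=S\oplus Z,\qquad Z:=\{\alpha\in\Omega:\alpha(v_1)=\dots=\alpha(v_r)=0\}.$$
For $f\in G_*$, let $s_f$ be the $S$-component of $\delta(f^{-1})$.

**Lemma III.2.** *For $s\in S$ and $f\in G_*$, we have $s*f\in Z$ if and only if $s=s_f$.*

**Proof.** By (0.1), $\delta(f^{-1})*f=0$. Therefore
$$s*f=\mathrm{Ad}(f)^{-1}\big(s-\delta(f^{-1})\big).$$
As $\mathrm{Ad}(f)$ acts pointwise, this form vanishes on the $v_i$ if and only if $s-\delta(f^{-1})$ does. ∎

**Theorem III.3.** *Let $K$ be a complex Banach–Lie group. Then*
$$\Phi(f):=s_f*f\in Z$$
*defines a topological good chart on an identity neighborhood of $G_*$. For the resulting Lie group structure, $\delta$ maps $G_*$ biholomorphically onto a split complex submanifold of $\Omega$.*

**Proof.** By (3.1) and the inverse function theorem for Banach spaces, $P$ maps an open $0$-neighborhood $S_0\subseteq S$ biholomorphically onto an open set $W\subseteq K^r$. By Lemma III.1, the map
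$$\Theta\colon S_0\times G_*\to P^{-1}(W),\qquad(s,f)\mapsto s*f,$$
is a bijection. Its inverse is $(\sigma,\Psi)$, where
$$\sigma:=(P|_{S_0})^{-1}\circ P,\qquad\Psi(\alpha)\circ q=F_{\sigma(\alpha)}^{-1}F_\alpha.$$
The map $\sigma$ is holomorphic. The map $\Psi$ is a family, by Lemma II.3 and because $q$ is locally biholomorphic.

Consider the open sets
$$U:=\{f\in G_*:s_f\in S_0\}\ni\mathbf 1,\qquad V:=Z\cap P^{-1}(W)\subseteq Z.$$
Lemma III.2 says that $\Theta^{-1}(V)$ is the graph $\{(s_f,f):f\in U\}$. Hence $\Phi\colon U\to V$ is a bijection whose inverse is the family $\Psi|_V$. This is (a).

If $u$ is a family, then $n\mapsto\delta(u(n)^{-1})$ is holomorphic by Lemma A.1. Hence so is $n\mapsto s_{u(n)}$ and, again by Lemma A.1, so is $n\mapsto s_{u(n)}*u(n)$. This is (b). The chart is continuous because inversion, $\delta$, the projection onto $S$ and the gauge action are continuous.

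Now give $G_*$ its natural structure, which is modeled on $Z$. Then $\Theta$ is holomorphic by Lemma A.1, and $\Theta^{-1}$ is holomorphic because $\Psi$ is a family. Since $\Theta(0,f)=\delta f$, the last assertion follows. ∎

**Remark III.4.** The Banach hypothesis served only to invert $P|_S$ near $0$. Suppose that $r=1$, and let $h$ be the primitive of $q^*\beta_1$ with $h(\tilde m_0)=0$. By (2.2), the map $z\mapsto\exp_K(zx)$ has logarithmic derivative $x\,dz$. Hence $F_{\beta_1x}=\exp_K(hx)$ and $P(\beta_1x)=\exp_K(x)$.

For $\mathbb C^\times$, the punctured disc and annuli, Theorem III.3 therefore holds for every regular complex Lie group whose exponential function is locally biholomorphic at $0$. For $M=\mathbb C^\times$, $m_0=1$, $\beta_1=dz/(2\pi iz)$ and $v_1=\partial_z|_1$, we get $s_f=-f'(1)\,dz/z$. This gives the formula in the introduction.

## IV. Target groups covered by a vector space

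We return to arbitrary $M$ and $\mathbb K$, and prove part (1) of both theorems. The chart is the one used in [NW08, Sect. IV].

Let $p\colon\tilde K\to K$ be the covering homomorphism onto the identity component. Let $U\subseteq G_*$ be the subgroup of those $f$ which have a lift $\tilde f\colon M\to\tilde K$. We normalize the lift by $\tilde f(m_0)=\mathbf 1$.

**Theorem IV.1.** *Let $\psi\colon\tilde K\to E$ be a diffeomorphism over $\mathbb K$ onto a locally convex space, with $\psi(\mathbf 1)=0$. Then*
$$\Phi\colon U\to\{\xi\in C^\infty_{\mathbb K}(M,E):\xi(m_0)=0\},\qquad f\mapsto\psi\circ\tilde f,$$
*is a good chart of $G_*$. It is topological if $\pi_1(M)$ is finitely generated.*

**Proof.** The inverse of $\Phi$ is $\xi\mapsto p\circ\psi^{-1}\circ\xi$, which is a family by Lemma A.1.

Condition (b) is local in the parameter. So let $u\colon N\to G_*$ be a family on a convex set $N$, with $u(n_0)\in U$ for some $n_0$. The map $(n,m)\mapsto u(n)(m)$ is trivial on $\pi_1(N\times M)\cong\pi_1(\{n_0\}\times M)$. It therefore has a smooth lift to $\tilde K$ with value $\mathbf 1$ at $(n_0,m_0)$. Since $\ker p$ is discrete, this lift equals $\mathbf 1$ on $N\times\{m_0\}$. Hence $u(N)\subseteq U$, and $\Phi\circ u$ is smooth by Lemma A.1.

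For the last assertion, choose an open identity neighborhood $O\subseteq K$ and a smooth section $\iota\colon O\to\tilde K$ of $p$ with $\iota(\mathbf 1)=\mathbf 1$. Let $L\subseteq M$ be a connected, relatively compact open set containing loops that generate $\pi_1(M,m_0)$. If $f\in G_*$ satisfies $f(\overline L)\subseteq O$, then $\iota$ lifts the images of these loops to loops. So $f\in U$ and $\tilde f|_L=\iota\circ f|_L$.

Thus the subgroup $U$ is an identity neighborhood, hence open. Every compact subset of $M$ lies in such a set $L$, so the formula for $\tilde f|_L$ shows that the homomorphism $f\mapsto\tilde f$ is continuous at $\mathbf 1$. It is therefore continuous, and so is $\Phi$. ∎

This completes the proof of Theorems 1 and 2.

## Appendix. Two lemmas from calculus

The first lemma is the standard exponential law for vector-valued maps. We quote it from [AlS15, Th. B and the sentence following it].

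**Lemma A.1.** *Let $N$ be a real locally convex manifold and $X$ a finite-dimensional real manifold, both possibly with corners. Let $E$ be a locally convex space. A map $u\colon N\to C^\infty(X,E)$ is $C^\infty$ if and only if $(n,x)\mapsto u(n)(x)$ is $C^\infty$. In particular, the evaluation map of $C^\infty(X,E)$ is $C^\infty$.* ∎

The lemma applies equally to maps into closed subspaces such as $\mathfrak g$ and $\Omega$. It also applies to holomorphic dependence on $n$, because complex linearity of the differential of $u$ can be tested at each point of $X$. We cite these variants under the same name.

**Lemma A.2.** *For a regular Lie group $K$ and $\xi\in C^\infty(I,\mathfrak k)$, the following hold.*

1. *$\gamma_\xi(t)=\mathrm{evol}(\tau\mapsto t\xi(t\tau))$ for $t\in I$.*
2. *$T_0(\mathrm{evol})\xi=\int_0^1\xi(t)\,dt$. In particular, this integral exists in $\mathfrak k$.*
3. *If $a\colon N\times I\to\mathfrak k$ is $C^\infty$, and smooth over $\mathbb K$ in the first variable, then $n\mapsto\mathrm{evol}(a(n,\cdot))$ and $n\mapsto\int_0^1a(n,t)\,dt$ are smooth.*

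**Proof.** (1) The curve $\tau\mapsto\gamma_\xi(t\tau)$ has logarithmic derivative $t\xi(t\tau)$.

(2) By (1) and Lemma A.1, $g(\varepsilon,t):=\gamma_{\varepsilon\xi}(t)$ is $C^\infty$. It satisfies $g(0,t)=g(\varepsilon,0)=\mathbf 1$ and $\partial_tg=\varepsilon\,g.\xi(t)$. Differentiating at $\varepsilon=0$, in a chart around $\mathbf 1$, gives $\partial_t\partial_\varepsilon g(0,t)=\xi(t)$. Hence $\partial_\varepsilon g(0,1)=\int_0^1\xi(t)\,dt$.

(3) By Lemma A.1, $n\mapsto a(n,\cdot)$ is a smooth map into $C^\infty(I,\mathfrak k)$. Compose it with $\mathrm{evol}$, resp. with $T_0(\mathrm{evol})$. ∎
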